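\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cconv}{\overline{\operatorname{conv}}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\clB}{\overline B}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\numberwithin{equation}{section}
\title{Compact convex hulls in CAT(0) polyhedral complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C23, 20F67, 52A05}
\keywords{Hadamard space, convex hull, polyhedral complex, convex core}

\begin{document}
\begin{abstract}
We answer Gromov's question on compactness of convex hulls affirmatively
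for all CAT(0) polyhedral complexes with finitely many shapes, locally
finite or not. In negative curvature, we show that hulls of quasiconvex
sets stay at bounded distance, and we obtain proper convex cores for
group actions.
\end{abstract}
\maketitle

\section{Introduction}
Gromov asked whether compact subsets of complete CAT(0) spaces have
compact closed convex hulls \cite[6.B$_1$(f)]{Gro93}; see also
\cite[Section~9.O]{AKP24} and \cite[Section~3.1]{Bac23}. Goodwin showed
that they need not, and by \cite{Goo26,Lyt26} even three points can have
a non-compact hull. In \cite{Goo26} he raises the question of which
further structure restores the behavior known from linear spaces.
Low dimension is not enough, and neither is polyhedrality: the examples
are two-dimensional and glued from flat sectors. However, the angles of
these sectors tend to zero.

We prove that no polyhedral example can be built from finitely many types
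of cells. Throughout, a \emph{complex} is a CAT(0) polyhedral complex, in
the sense of \cite[Chapter~I.7]{BH99}, whose cells are all Euclidean or
all hyperbolic and fall into finitely many isometry classes, the
\emph{shapes}. Local finiteness is not assumed. For a subset $A$, put
$A_1=A$, and let $A_{i+1}$ be the union of all geodesics with endpoints
in $A_i$.

\begin{theorem}\label{thm:main}
In a complex $X$, the closed convex hull of every compact set is compact.

More precisely, for $D\geq1$ and $0<\eta\leq1$ there is an integer $N$,
depending only on $D$, $\eta$ and the shapes, with the following property.
If $A\subset X$ lies in a ball of radius $D$, then every point of its
convex hull is within distance $\eta$ of $A_N$.
\end{theorem}

The method also controls hulls of unbounded sets. A set $K$ is
\emph{$\lambda$-quasiconvex} if all geodesics with endpoints in $K$ stay
within distance $\lambda$ of $K$.

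\begin{theorem}\label{thm:quasi}
Let $X$ be a $\delta$-hyperbolic complex, and let $K\subset X$ be
$\lambda$-quasiconvex.
\begin{enumerate}
\item The convex hull of $K$ stays within distance $D$ of $K$, where $D$
depends only on $\delta$, $\lambda$ and the shapes.
\item If the cells of $X$ are hyperbolic and $K$ meets every closed ball
in a compact set, then the closed convex hull of $K$ is a proper space.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:core}
Let a finitely generated group $\Gamma$ act isometrically on a complex
with hyperbolic cells, so that an orbit map is a quasi-isometric embedding.
Then $\Gamma$ acts properly and cocompactly on a proper, closed, convex
subset. In particular, $\Gamma$ is a CAT($-1$) group.
\end{corollary}

We add some remarks.
\begin{itemize}
\item Theorem~\ref{thm:main} applies to Davis realizations of buildings of
finite rank and arbitrary thickness, to CAT(0) Deligne complexes, and to
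developments of finite non-positively curved complexes of groups with
infinite local groups. For cube complexes compactness is elementary,
because every finite set lies in a finite convex subcomplex.

\item In general there is no such subcomplex, even with a single shape.
Take the cone over the incidence graph of the rational projective plane,
made of equilateral triangles. A geodesic between edges representing two
points crosses the edge representing their line, and dually. Four points
in general position generate the plane. So the hull of the four
corresponding vertices meets the interior of every triangle.

\item The number $N$ depends neither on the cardinality of $A$ nor on the
valence of $X$. The proof bounds it by a polynomial in $D/\eta$. Thus
Theorem~\ref{thm:main} is an approximate Carath\'eodory theorem.

\item For Hadamard manifolds of pinched negative curvature,
Theorem~\ref{thm:quasi}(1) is due to Anderson and Bowditch
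\cite{And83,Bow94}. It fails for general CAT($-1$) spaces
\cite{Anc94,HLS00}. Related results for cube complexes are in
\cite{Hag08,SW15}. Proper convex cores in infinite-dimensional hyperbolic
space appear in \cite{MP14}.

\item A hyperbolic group without geometric CAT(0) actions is constructed
in \cite{OAI26}. By Corollary~\ref{cor:core}, it has no action with a
quasi-isometrically embedded orbit on a complex with hyperbolic cells,
even on one that is not locally finite.

\item In \cite{Goo26,Lyt26}, chords of angles $2\beta_i$ carry the hull
arbitrarily far in the link, while the loss of radius is governed by
$\sum\beta_i^2<\infty$. We show that in a complex any chain of short
chords can be replaced by steps of definite size. Each such step is
almost a barycenter and has a definite cost.

\item We do not characterize the spaces with compact hulls. The shapes
enter only through Lemma~\ref{lem:scale}. Since $N$ grows with $D$ for
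fixed $\eta/D$, the proof says nothing about asymptotic cones.
\end{itemize}

Several ingredients are borrowed. Describing means by Jensen's inequality,
and comparing them with barycenters, goes back to \'Emery and Mokobodzki
\cite{EM91}. Lemma~\ref{lem:sampling} is Sturm's law of large numbers
\cite{Stu03}, used in the manner of Maurey's empirical method
\cite{Pis81}. The choice of scale in Lemma~\ref{lem:scale} is an elementary
form of the pigeonhole argument of quantitative stratification \cite{CN13}.

\section{Convex hulls}\label{sec:hulls}

\subsection{Notation}
We write $xy$ for the geodesic from $x$ to $y$ and $\clB_r(x)$ for closed
balls. The convex hull of $A$ is $\conv(A)=\bigcup_iA_i$, and its closure
is $\cconv(A)$. Let $\kappa\in\{0,-1\}$ be the curvature of the cells.
A complex is complete and CAT($\kappa$), by
\cite[Theorems~I.7.50 and II.5.4]{BH99}.

A function $g$ on a convex set is \emph{$c$-convex} if
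$g(\gamma(t))-ct^2/2$ is convex for every unit speed geodesic $\gamma$ in
that set. The CAT(0) condition says that all functions $d^2(p,\cdot)$ are
$2$-convex. Differential inequalities such as $g''\geq g$ are meant along
unit speed geodesics, in the sense of distributions.

A \emph{random point} is a random variable $Z$ with finitely many values
in $X$. Its \emph{barycenter} $b(Z)$ is the minimizer of
$\E\,d^2(\cdot,Z)$. It lies in every closed convex set containing the
values of $Z$. For all $z\in X$ and all jointly distributed random points
$Z,Z'$, we have
\begin{align}
 \E\,d^2(z,Z)&\geq d^2(z,b(Z))+\E\,d^2(b(Z),Z),\label{eq:variance}\\
 d(b(Z),b(Z'))&\leq\E\,d(Z,Z');\label{eq:contraction}
\end{align}
see \cite[Sections~4 and 6]{Stu03}.

\subsection{The step to be constructed}
All three results rest on the next statement, whose proof occupies
Section~\ref{sec:construction}.

\begin{proposition}\label{prop:step}
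Let $X$ be a complex and $0<\varepsilon\leq1/4$. There is
$r=r(\varepsilon)>0$, depending only on $\varepsilon$ and the shapes, with
the following property. For every $A\subset X$ and $x\in\conv(A)$ there
are a number $R\in[r,\varepsilon]$ and a random point $Z$ in
$\conv(A)\cap\clB_{2R}(x)$ such that
\begin{equation}\label{eq:almost}
 d(x,b(Z))\leq\varepsilon R^2,
\end{equation}
and such that every $c$-convex function $g$ on $\clB_{2R}(x)$, $c\geq0$,
satisfies
\begin{equation}\label{eq:gain}
 \E\,g(Z)\geq g(x)+\frac{cR^2}{8}\bigl(1-2\,\Prob(Z\in A)\bigr).
\end{equation}
\end{proposition}

The point is that the error in \eqref{eq:almost} is small compared with
the gain in \eqref{eq:gain}, while $R$ is bounded from below. To use it, we
need to know that barycenters are reached in boundedly many steps.

\begin{lemma}\label{lem:sampling}
Let $A\subset\clB_D(p)$, and let $Z$ be a random point in $A_i$. Then
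$d(b(Z),A_{i+m})\leq D/\sqrt m$ for all $m\geq1$.
\end{lemma}

\begin{proof}
Put $b=b(Z)$ and $V=\E\,d^2(b,Z)$. Then $V\leq\E\,d^2(p,Z)\leq D^2$.
Let $Z_1,Z_2,\dots$ be independent copies of $Z$. Set $S_1=Z_1$, and let
$S_{j+1}$ be the point of $S_jZ_{j+1}$ at the fraction $t=1/(j+1)$ of its
length. Write $e_j=\E\,d^2(b,S_j)$. By \eqref{eq:variance},
$\E\,d^2(S_j,Z_{j+1})\geq e_j+V$. Hence the CAT(0) inequality gives
\[
 e_{j+1}\leq(1-t)e_j+tV-t(1-t)(e_j+V)=(1-t)^2e_j+t^2V.
\]
By induction, $e_m\leq V/m$. All values of $S_m$ lie in $A_{i+m}$.
\end{proof}

\subsection{Passage to compactness}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:step}]
Let $A\subset\clB_D(p)$ be nonempty. Put $\varepsilon=\eta/(13D^2)$ and
$r=r(\varepsilon)$, and choose an integer $m$ with
$D/\sqrt m\leq\varepsilon r^2$. Consider the functions
\[
 h_i=d(\cdot,A_i),\qquad u=d^2(p,\cdot),\qquad
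 F_i=h_i+12\varepsilon u,
\]
and let $\Phi_i$ be the supremum of $F_i$ on $\conv(A)$.

Fix $x\in\conv(A)$, and take $R$ and $Z$ from
Proposition~\ref{prop:step}. Replace each value of $Z$ by an almost nearest
point of $A_i$. This gives a random point $Z'$ in $A_i$ with
$\E\,d(Z,Z')$ arbitrarily close to $\E\,h_i(Z)$. By \eqref{eq:almost},
\eqref{eq:contraction} and Lemma~\ref{lem:sampling},
\[
 h_{i+m}(x)\leq\varepsilon R^2+\E\,h_i(Z)+\varepsilon r^2
 \leq\E\,h_i(Z)+2\varepsilon R^2.
\]
On the other hand, \eqref{eq:gain} with $c=2$ gives
\[
 u(x)\leq\E\,u(Z)-\frac{R^2}{4}+\frac{R^2}{2}\,\Prob(Z\in A).
\]
Combining these inequalities, we obtain
\[
 F_{i+m}(x)\leq
 \E\bigl[F_i(Z)+6\varepsilon R^2\,\mathbf 1_{\{Z\in A\}}\bigr]
 -\varepsilon r^2.
\]
If $Z\in A$, the expression in brackets is at most
$12\varepsilon D^2+\varepsilon\leq\eta$. Otherwise it is at most $\Phi_i$.
Therefore
\[
 \Phi_{i+m}\leq\max\{\Phi_i,\eta\}-\varepsilon r^2.
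\]
Since $\Phi_1\leq2D+\eta$, we get $\Phi_N\leq\eta$ for $N=1+nm$ and any
integer $n\geq2D/(\varepsilon r^2)$. In particular, $h_N\leq\eta$ on
$\conv(A)$.

If $A$ is compact, so is $A_N$, because geodesics depend continuously on
their endpoints. As $\eta$ is arbitrary, $\conv(A)$ is totally bounded.
Its closure is compact by completeness of $X$.
\end{proof}

\subsection{Passage to quasiconvex sets}
Here we use Proposition~\ref{prop:step} in a weaker form.

\begin{lemma}\label{lem:ascent}
Let $0<\varepsilon\leq1/4$ and $x\in\conv(A)$. Assume that
$\clB_{2\varepsilon}(x)$ is disjoint from $A$, and that $g$ is $c$-convex
on this ball, $c\geq0$. Then there is
$y\in\conv(A)\cap\clB_{2\varepsilon}(x)$ with
\[
 g(y)\geq g(x)+c\,r(\varepsilon)^2/8.
\]
\end{lemma}

\begin{proof}
In \eqref{eq:gain} we have $\Prob(Z\in A)=0$. Take a value of $Z$ at which
$g$ is largest.
\end{proof}

We take $\delta$-hyperbolicity to mean that triangles are $\delta$-slim.
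If a path of length at most $n$, $n\geq1$, joins $x$ to $y$, then every
point of $xy$ is within distance $\delta\log_2n+1$ of this path
\cite[Proposition~III.H.1.6]{BH99}.

\begin{proof}[Proof of Theorem~\ref{thm:quasi}(1)]
Put $f=d(\cdot,K)$, $r=r(1/4)$ and $C=2\lambda+8\delta+3$. Each point of
$\conv(K)$ lies in the hull of a finite set $A\subset K$. So it suffices to
bound the finite number $M=\sup_{\conv(A)}f$ in terms of $\delta$,
$\lambda$ and $r$. Suppose that $M$ is large. Choose $x_0\in\conv(A)$ and
$k\in K$ with
\[
 f(x_0)\geq M-1,\qquad d(x_0,k)\leq f(x_0)+1.
\]

We first show that, for every $y\in X$,
\begin{equation}\label{eq:projection}
 f>\lambda+2\delta\ \text{ on }x_0y
 \quad\Longrightarrow\quad d(y,k)\leq f(y)+C.
\end{equation}
Choose $k'\in K$ with $d(y,k')\leq f(y)+1$, and let $w$ be the midpoint of
$kk'$. There is a point $w'$ on $kx_0\cup x_0y\cup yk'$ with
$d(w,w')\leq2\delta$. Then $f(w')\leq\lambda+2\delta$, so $w'\notin x_0y$.
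If $w'\in kx_0$, the choice of $k$ gives $d(w',k)\leq f(w')+1$, hence
$d(w,k)\leq\lambda+4\delta+1$. The case $w'\in yk'$ is symmetric.
Thus $d(k,k')\leq C-1$, and \eqref{eq:projection} follows.

Set $n=\lceil M^3\rceil$. We construct $x_1,\dots,x_n\in\conv(A)$ with
\[
 d(x_{j-1},x_j)\leq\tfrac12,\qquad
 d^2(x_j,k)\geq d^2(x_{j-1},k)+\tfrac{r^2}{4},\qquad
 d(x_j,k)\leq f(x_j)+C.
\]
Suppose that $x_0,\dots,x_j$ are given, with $j<n$. Their distances to $k$
are at least $M-1$, so $f\geq M-C-1>1/2$ at all of them.
Lemma~\ref{lem:ascent}, applied to $g=d^2(k,\cdot)$, provides a point
$x_{j+1}$ with the first two properties. The polygonal path
$x_0\dots x_{j+1}$ has length at most $n$, and $f\geq M-C-2$ along it.
Hence, on the geodesic $x_0x_{j+1}$,
\[
 f\geq M-C-3-\delta\log_2n>\lambda+2\delta,
\]
since $M$ is large. Now \eqref{eq:projection} gives the third property.

At the last point we get $nr^2/4\leq d^2(x_n,k)\leq(M+C)^2$. This is false
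for large $M$.
\end{proof}

For the second part we recall a standard convexity property.

\begin{lemma}\label{lem:sinh}
Let $Q$ be a nonempty closed convex subset of a complete CAT($-1$) space.
Then $g=\sinh d(\cdot,Q)$ is $c$-convex on every convex set on which
$g\geq c\geq0$.
\end{lemma}

\begin{proof}
Let $w$ be the midpoint of a geodesic $xy$ of length $l$. It suffices to
prove that
\begin{equation}\label{eq:sinh}
 2\cosh(l/2)\,g(w)\leq g(x)+g(y),
\end{equation}
since then $g(x)+g(y)-2g(w)\geq g(w)\,l^2/4$.

In the hyperbolic plane, the $\sinh$ of the signed distance to a line
satisfies \eqref{eq:sinh} with equality. If $Q$ is a segment in this plane,
then $g$ is a supremum of such functions and of $0$, so \eqref{eq:sinh}
holds.

In general, let $x',y'$ be the projections of $x,y$ to $Q$. By Reshetnyak's
majorization theorem \cite[Chapter~9]{AKP24}, there is a $1$-Lipschitz map
from a convex, possibly degenerate, quadrilateral in the hyperbolic plane
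that sends its sides isometrically onto $xy$, $yy'$, $y'x'$ and $x'x$.
Apply the planar case to the side corresponding to $y'x'\subset Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}(2)]
Let $D$ be as in part (1). Fix $p\in K$, $\rho>0$ and $0<\eta\leq1$.
Put $r=r(\eta/4)$, choose an integer $n>16\sinh(D+1)/(\eta r^2)$, and set
\[
 L=\rho+n+D+2,\qquad Q=\cconv\bigl(K\cap\clB_L(p)\bigr),\qquad
 f=d(\cdot,Q).
\]
By Theorem~\ref{thm:main}, $Q$ is compact. We claim that $f\leq\eta$ on
$\conv(K)\cap\clB_\rho(p)$. This implies that bounded subsets of
$\conv(K)$ are totally bounded, and hence the assertion.

Assume that $f(x_0)>\eta$ at a point $x_0$ of this set. We construct
$x_1,\dots,x_n\in\conv(K)$ with
\[
 d(x_j,x_{j+1})\leq\eta/2,\qquad
 \sinh f(x_{j+1})\geq\sinh f(x_j)+\eta r^2/16.
\]
Given $x_j$ with $j<n$, the ball $\clB_{\eta/2}(x_j)$ lies in $\clB_L(p)$,
and $f>\eta/2$ on it. So it is disjoint from $K$. By Lemma~\ref{lem:sinh},
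$\sinh f$ is $\eta/2$-convex on this ball, and Lemma~\ref{lem:ascent}
provides $x_{j+1}$.

The choice of $n$ gives $f(x_n)>D+1$. But $x_n$ is within distance $D+1$
of a point of $K$. That point lies in $\clB_L(p)$, hence in $Q$,
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:core}]
The complex is CAT($-1$), hence Gromov hyperbolic. The orbit $K$ meets each
ball in a finite set, and it is quasiconvex by stability of quasigeodesics
\cite[Theorem~III.H.1.7]{BH99}. By Theorem~\ref{thm:quasi}, the invariant
set $\cconv(K)$ is proper and stays at bounded distance from $K$. So the
action on it is cocompact. It is proper because the orbit map is a
quasi-isometric embedding.
\end{proof}

\section{Construction of the step}\label{sec:construction}

\subsection{Cutting at a sphere}
The first lemma holds in every CAT(0) space.

\begin{lemma}\label{lem:cut}
Let $B=\clB_R(o)$ and $x\in\conv(A)\cap B$. There is a random point $Z$ in
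$\conv(A)\cap B$ such that
\begin{enumerate}
\item every value of $Z$ lies in $A$ or has distance $R$ from $o$;
\item $g(x)\leq\E\,g(Z)$ for every convex function $g$ on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in A$ or $d(o,x)=R$, take $Z=x$. We treat $x\in A_{i+1}$ by induction
on $i$. Let $x\in yz$ with $y,z\in A_i$. The intersection $yz\cap B$ is a
segment $y'z'$, and $x$ lies on it at some fraction $t\in[0,1]$ of its
length. Each of $y',z'$ belongs to $A_i$ or has distance $R$ from $o$.
So suitable random points $Z_{y'}$ and $Z_{z'}$ are already defined.
Let $Z$ be distributed as $Z_{y'}$ with probability $1-t$ and as $Z_{z'}$
with probability $t$. Then (1) is clear, and (2) follows from
$g(x)\leq(1-t)g(y')+tg(z')$.
\end{proof}

\subsection{Finding a conical ball}
Call a ball $\clB_R(o)\subset X$ \emph{conical} if it is isometric to the
closed ball of radius $R$ about the tip of a $\kappa$-cone, with $o$
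corresponding to the tip; see \cite[Chapter~I.5]{BH99}. Small balls in a
complex are conical, but their admissible radius degenerates as the center
approaches a face. We therefore allow the center to move slightly.

\begin{lemma}\label{lem:scale}
For every $0<\varepsilon\leq1$ there is $r>0$, depending only on
$\varepsilon$ and the shapes, such that for every $x\in X$ there is a
conical ball $\clB_R(o)$ with
\[
 r\leq R\leq\varepsilon,\qquad d(x,o)\leq\varepsilon R^2.
\]
\end{lemma}

\begin{proof}
After two barycentric subdivisions, we may assume that $X$ is simplicial,
still with finitely many shapes \cite[Proposition~I.7.49]{BH99}. Let $n$ be
its dimension. We use barycentric coordinates, defined for $\kappa=-1$ by
radial projection in the hyperboloid model. They are compatible with
passing to faces. There is $L\geq1$, depending only on the shapes, such
that they define an $L$-bilipschitz map from each model simplex to the
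standard simplex with the $\ell^1$-metric.

Suppose that, in each simplex containing a point $o$, all faces not
containing $o$ are at distance at least $s$ from $o$. Then all closed balls
about $o$ of radius less than $s/2$ are conical
\cite[Theorem~I.7.16]{BH99}. In particular, if all nonzero coordinates of
$o$ are at least $t$, then $\clB_{t/(3L)}(o)$ is conical.

Define decreasing sequences by
\[
 t_0=\min\Bigl\{\varepsilon,\frac1{n+2}\Bigr\},\qquad
 R_j=\frac{t_j}{3L},\qquad
 t_{j+1}=\frac{\varepsilon R_j^2}{2(n+1)L},
\]
and put $r=R_{n+1}$. A point $x$ has at most $n+1$ nonzero coordinates.
So one of the intervals $[t_{j+1},t_j)$, $0\leq j\leq n+1$, contains none
of them. Replace the coordinates smaller than $t_{j+1}$ by zero, and
rescale the others to have sum one. This is possible, since the largest
coordinate exceeds $t_0$. All nonzero coordinates of the resulting point
$o$ are at least $t_j$. Thus $\clB_{R_j}(o)$ is conical, and
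\[
 d(x,o)\leq2(n+1)L\,t_{j+1}=\varepsilon R_j^2.\qedhere
\]
\end{proof}

For fixed shapes, this $r$ is bounded below by a constant times
$\varepsilon^{2^{n+2}}$. This gives the polynomial bound on $N$ mentioned
in the introduction.

\subsection{Convex functions on a conical ball}
Let $B=\clB_R(o)$ be conical, with $R\leq1$. For $y,z\in B$, write
$|y|=d(o,y)$, and let $\angle(y,z)\in[0,\pi]$ be the angle at $o$. Its value
for $y=o$ will not matter. By the definition of a $\kappa$-cone,
\begin{equation}\label{eq:cosine}
\begin{aligned}
 d^2(y,z)&=|y|^2+|z|^2-2|y||z|\cos\angle(y,z)
   &&(\kappa=0),\\
 \cosh d(y,z)&=\cosh|y|\cosh|z|-\sinh|y|\sinh|z|\cos\angle(y,z)
   &&(\kappa=-1).
\end{aligned}
\end{equation}
For $\kappa=0$, put $\sn t=t$ and $v(y)=|y|^2/2$. For $\kappa=-1$, put
$\sn t=\sinh t$ and $v(y)=\cosh|y|-1$. In both cases
\begin{equation}\label{eq:v}
 |y|^2/2\leq v(y)\leq|y|^2.
\end{equation}

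\begin{lemma}\label{lem:functions}
On $B$ we have $1\leq v''\leq2$. For $z\in B\setminus\{o\}$, set
\[
 \ell(y)=-\sn|y|\,\cos\angle(y,z).
\]
Then $\ell+2Rv$ is convex on $B$.
\end{lemma}

\begin{proof}
A geodesic in $B$ either passes through $o$ or lies in a sector with tip
$o$ that is isometric to a sector in the plane of curvature $\kappa$
\cite[Proposition~I.5.10]{BH99}. Therefore $v''=1$ for $\kappa=0$, and
$v''=\cosh|\cdot|\in[1,2]$ for $\kappa=-1$.

For $\kappa=0$, formula \eqref{eq:cosine} gives
\[
 2|z|\,\ell=d^2(z,\cdot)-|\cdot|^2-|z|^2.
\]
The first term is $2$-convex, and $|\cdot|^2$ has second derivative exactly
$2$. So $\ell$ is convex.

For $\kappa=-1$, it gives
\[
 \sinh|z|\cdot\ell=\cosh d(z,\cdot)-\cosh|z|\,\cosh|\cdot|.
\]
By the CAT($-1$) condition, $\cosh d(z,\cdot)$ satisfies $g''\geq g$.
The function $\cosh|\cdot|$ satisfies $g''=g$. Hence
$\ell''\geq\ell\geq-\sinh R\geq-2R$. Since $v''\geq1$, the claim follows.
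\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Apply Lemma~\ref{lem:scale} with $\varepsilon/6$ in place of $\varepsilon$.
We obtain $r>0$ and, for the given point $x$, a conical ball $B=\clB_R(o)$
with
\[
 r\leq R\leq\varepsilon/6,\qquad |x|\leq\varepsilon R^2/6.
\]
In particular, $x\in B\subset\clB_{2R}(x)$. Let $Z$ be the random point
provided by Lemma~\ref{lem:cut}.

\emph{The gain.} Let $g$ be $c$-convex. Since $v''\leq2$, the function
$g-cv/2$ is convex on $B$. By Lemma~\ref{lem:cut}(2),
\[
 \E\,g(Z)-g(x)\geq\frac c2\bigl(\E\,v(Z)-v(x)\bigr).
\]
By Lemma~\ref{lem:cut}(1) and \eqref{eq:v}, we have
$\E\,v(Z)\geq\frac{R^2}{2}\bigl(1-\Prob(Z\in A)\bigr)$ and
$v(x)\leq R^2/4$. This proves \eqref{eq:gain}.

\emph{The barycenter.} The point $b=b(Z)$ lies in $B$. We claim that
\begin{equation}\label{eq:b}
 |b|\leq2|x|+3R^3.
\end{equation}
We may assume $b\neq o$. Inequality \eqref{eq:variance} with $z=o$ and the
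CAT(0) law of cosines give
\[
 \E\,|Z|^2\geq|b|^2+\E\,d^2(b,Z)
 \geq2|b|^2+\E\,|Z|^2-2|b|\,\E\bigl[|Z|\cos\angle(Z,b)\bigr].
\]
Let $\ell$ be the function of Lemma~\ref{lem:functions} for $z=b$. Since
$0\leq\sn t-t\leq t^3$ on $[0,1]$, we infer
\[
 |b|\leq\E\bigl[|Z|\cos\angle(Z,b)\bigr]\leq-\E\,\ell(Z)+R^3.
\]
Lemma~\ref{lem:cut}(2), applied to the convex function $\ell+2Rv$, yields
\[
 -\E\,\ell(Z)\leq-\ell(x)+2R\,\E\,v(Z)\leq2|x|+2R^3.
\]
This proves \eqref{eq:b}. Consequently,
\[
 d(x,b)\leq|x|+|b|\leq3|x|+3R^3\leq\varepsilon R^2,
\]
which is \eqref{eq:almost}.
\end{proof}

\end{document}
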